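# The Nikolskii constant in high dimensions: monotonicity and a complete asymptotic expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L^*(d)$ be the asymptotic $L^1$–$L^\infty$ Nikolskii constant for spherical polynomials on $\mathbb S^d$. Gorbachev recently proved that $2^d\mathcal L^*(d)\to\pi/2$, and conjectured that the next term is $-c_*d^{-1/3}$ with $c_*>0$. We prove this conjecture, give a formula for $c_*$, and obtain an asymptotic expansion to all orders. We also show that $2^d\mathcal L^*(d)$ is strictly increasing, so that $\mathcal L^*(d)<\frac\pi2\,2^{-d}$ in every dimension. Analogous results hold for all $1\le p<\infty$. The proofs describe the extremal function by a conformal map onto an explicit domain.

## 1. Introduction

Let $\Pi_n^d$ be the space of spherical polynomials of degree at most $n$ on $\mathbb S^d$, with normalized surface measure. For $1\le p<\infty$ put
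$$
\mathcal L_p(d)=\lim_{n\to\infty}(\dim\Pi_n^d)^{-1/p}\sup_{0\ne f\in\Pi_n^d}\frac{\|f\|_\infty}{\|f\|_p},\qquad \mathcal L^*(d)=\mathcal L_1(d).
$$

### Previous results

Dai, Gorbachev and Tikhonov [6] proved that
$$
2^{-d}\le \mathcal L^*(d)\le(\sqrt{2/e})^{\,d(1+o(1))}.
$$
For $d=1$ the constant is the Hörmander–Bernhardsson constant $0.5409288\ldots$, whose extremal function was described in [2]. Differential equations for the extremal function in every dimension were found by Gonçalves, Radchenko and Ramos [8] and by Gorbachev [9].

The best previous asymptotic result is Gorbachev's theorem [10]:
$$
2^d\mathcal L^*(d)=\frac\pi2+o(1).
$$
Conjecture 1 of [10] states that $2^d\mathcal L^*(d)=\frac\pi2-c_*d^{-1/3}(1+o(1))$ for some $c_*>0$. Numerical experiments suggest $c_*\approx0.8$.

One has $\mathcal L_2(d)=1$. For $p\ne1,2$ there are bounds such as $\mathcal L_p(d)^p\le\lceil p/2\rceil^d$ (see the survey [11]), but I know of no earlier asymptotic formula.

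### New results

Let $\mathbb H$ be the upper half-plane. A *tooth* is a horizontal translate of
$$
K=\{x+iy:\ |x|<\pi/2,\ y\le\log\cos x\}.
$$
For $p\ge1$ and real $d\ge1$ put $\xi=\pi(d+1)/2$ and define the simply connected domains
$$
\Omega_d=\mathbb C\setminus\bigcup_{n\ge0}\big(K\pm(\xi+n\pi p)\big),\qquad
\Omega_\infty=\mathbb C\setminus\bigcup_{n\ge0}(K+n\pi p).
$$

**Theorem 1.** *The sequence $2^d\mathcal L^*(d)$ is strictly increasing. For every $d\ge1$,*
$$
1.0818\ldots=2\mathcal L^*(1)\le 2^d\mathcal L^*(d)<\frac\pi2 ,
$$
*and both constants are best possible. As $d\to\infty$,*
$$
2^d\mathcal L^*(d)=\frac\pi2-c_*d^{-1/3}+\frac{c_*^2}{\pi}\,d^{-2/3}+O(d^{-1}),
$$
*where*
$$
c_*=\frac{\pi^2}{8}\int_0^\infty e^{-2y}\operatorname{Re}\frac1{g'(iy)}\,\mathrm dy>0 .
$$
*Here $g$ maps $\Omega_\infty$ (with $p=1$) conformally onto $\mathbb H$, with boundary values $g(n\pi)\sim\frac12(3n\pi)^{2/3}$. Such a map exists and is unique up to a real additive constant.*

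This proves Gorbachev's conjectured formula. I do not certify decimal digits of $c_*$. The expansion continues to all orders, and for every $p$. Put
$$
A_p=\frac{2\,\Gamma(p/2+1)^2}{\Gamma(p+1)},\qquad\text{so that } A_1=\frac\pi2,\quad A_2=1 .
$$

**Theorem 2.** *Let $1\le p<\infty$.*

(a) *The sequence $(2/p)^d\mathcal L_p(d)^p$ is strictly increasing if $p<2$, and strictly decreasing if $p>2$.*

(b) *There are real numbers $\kappa_j=\kappa_j(p)$ such that, for every $N$, as $d\to\infty$,*
$$
\mathcal L_p(d)^p=A_p\Big(\frac p2\Big)^d\exp\Big(-\sum_{j=0}^{N-1}\kappa_j\,d^{-(2j+1)/3}+O\big(d^{-(2N+1)/3}\big)\Big).
$$
*Moreover $\kappa_0>0$ if $p<2$, and $\kappa_0<0$ if $p>2$.*

Both theorems come from an exact formula. For real $d\ge1$ let
$$
I_d(f)=\int_0^\infty|f(t)|^p\,t^{d-1}\,\mathrm dt,\qquad \lambda_p(d)=\inf I_d(f),
$$
where the infimum is over even entire $f$ of exponential type at most $1/p$ with $f(0)=1$.

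By [12, 5] (see [6, Theorem A]), $\mathcal L_p(d)^p$ equals $(2\pi)^dV_d^{-1}\sup\|f\|_\infty^p/\|f\|_p^p$. Here $V_d$ is the volume of the unit ball, and $f\in L^p(\mathbb R^d)$ ranges over entire functions of spherical type at most 1. Translation, averaging over rotations and dilation give, for integer $d$,
$$
\mathcal L_p(d)^p=\frac{(2p)^d\,\Gamma(d/2+1)^2}{d\,\lambda_p(d)}.\tag{1}
$$

**Theorem 3.** *Let $p\ge 1$ and $d\ge1$ be real. There is a unique conformal map $\Phi$ of $\mathbb H$ onto $\Omega_d$ which maps $i\mathbb R_+$ onto $i\mathbb R$ and satisfies $\Phi(iy)\sim iy$ as $y\to\infty$. One has*
$$
\lambda_p(d)=\frac\pi2\lim_{y\to0+}y^de^{-\operatorname{Im}\Phi(iy)}.
$$

**Sources of ideas.** Conformal maps onto comb-like domains are a classical tool in best approximation; compare Eremenko and Yuditskii [7]. The elementary facts about zeros in Lemma 4 follow [4, 6]. For $p=1$, comparison with the Bessel equation is used in [9, 10], and identity (10) below is closely related to the differential equations of [8, 9]. Section 6 uses a Langer-type change of variable. The case $d=1$ with general $p$ is studied in [3, 4], and I make no priority claim for Theorem 3 in that case.

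**Tools.** We use Koebe's distortion and one-quarter theorems [13]. We also use the Julia–Wolff–Carathéodory theorem (JWC): if $f:\mathbb H\to\mathbb H$ is holomorphic, there is $a\ge0$ such that $\operatorname{Im}f(z)\ge a\operatorname{Im}z$, and both $f(z)/z$ and $f'(z)$ tend to $a$ as $z\to\infty$ nontangentially. The Schwarzian derivative is $\{f,z\}=(f''/f')'-\frac12(f''/f')^2$.

## 2. The extremal function and the conformal map

Fix $p,d\ge1$ and write $\lambda=\lambda_p(d)$.

**Lemma 4.** *The function $\lambda_p$ is positive and lower semicontinuous on $[1,\infty)$. The infimum is attained by a function*
$$
\varphi(z)=\prod_{n\ge1}(1-z^2/\tau_n^2),\qquad 0<\tau_1<\tau_2<\cdots,
$$
*of type exactly $1/p$. Define a probability measure $\mu$ on $(0,\infty)$ and two functions on $\mathbb H$ by*
$$
\mathrm d\mu=\lambda^{-1}|\varphi|^pt^{d-1}\mathrm dt,\qquad m(z)=\int\frac{t^2}{t^2-z^2}\,\mathrm d\mu(t),\qquad \psi=p\,\frac{\varphi'}{\varphi}.
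$$
*Then*
$$
zm'=(d+z\psi)\,m-d.\tag{2}
$$

*Proof.* If $f$ is admissible and $I_d(f)<\infty$, then $f\in L^p(\mathbb R)$. Nikolskii's inequality gives, for $\eta>0$,
$$
\|f\|_\infty^p\le C\int_0^\infty|f|^p\,\mathrm dt\le C\eta\|f\|_\infty^p+C\eta^{1-d}I_d(f).
$$
Hence $\|f\|_\infty^p\le C'I_d(f)$, locally uniformly in $d$. Also $|f(z)|\le\|f\|_\infty e^{|\operatorname{Im}z|/p}$. Positivity follows, and normal families and Fatou's lemma give existence and lower semicontinuity.

A minimizer has type exactly $1/p$, since otherwise a dilation would improve it. By Hadamard's theorem it equals $\prod(1-z^2/s_n)$, with infinitely many factors. If some $s_n\notin(0,\infty)$, replacing it by $|s_n|$ decreases $I_d$. So all zeros are real.

The first variation gives
$$
\int (h/\varphi)\,\mathrm d\mu=0\tag{3}
$$
for every real even $h$ of type at most $1/p$ with $h(0)=0$ and $I_d(h)<\infty$. A multiple zero $\tau$ would contradict (3) for $h=t^2\varphi/(t^2-\tau^2)^2$.

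The function $\varphi'$ is the convolution of $\varphi$ with a Schwartz function, so $I_d(\varphi')<\infty$. For $z\in i\mathbb R_+$ we may therefore use
$$
h(t)=\frac{t^2\varphi(t)}{t^2-z^2}\Big(\frac{\psi(t)}t-\frac{\psi(z)}z\Big)
$$
in (3). Integration by parts gives
$$
\frac{\psi(z)m(z)}z=\frac1\lambda\int_0^\infty\frac{t^d\,(|\varphi|^p)'}{t^2-z^2}\,\mathrm dt
=\int\Big(\frac{2t^2}{(t^2-z^2)^2}-\frac d{t^2-z^2}\Big)\mathrm d\mu
=\frac{m'}z-d\,\frac{m-1}{z^2}.
$$
This is (2) on $i\mathbb R_+$, and hence on $\mathbb H$. ∎

Since $\varphi$ is bounded on $\mathbb R$, has only real zeros, and has maximum modulus $\varphi(iy)$ on $|z|=y$, the Poisson representation [1, §6.5] reads
$$
p\log|\varphi(z)|=\operatorname{Im}z+\frac{\operatorname{Im}z}{\pi}\int_{\mathbb R}\frac{p\log|\varphi(t)|}{|t-z|^2}\,\mathrm dt .\tag{4}
$$
In particular $\psi\to-i$ and $\psi'\to0$ as $z\to\infty$ nontangentially in $\mathbb H$.

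**Lemma 5.** *Let $\Omega$ be the complement of a nonempty union of disjoint teeth. Let $f$ be holomorphic in $\mathbb H$, with $\operatorname{Re}f'>0$ and $f(\mathbb H)\cap\Omega\neq\emptyset$. Suppose that $f$ continues analytically across $\mathbb R\setminus E$, where $E$ is closed and discrete, and that $f(\mathbb R\setminus E)=\partial\Omega$. Then $f$ maps $\mathbb H$ conformally onto $\Omega$.*

*Proof.* For distinct $z\in\mathbb H$ and $w\in\mathbb H\cup(\mathbb R\setminus E)$, the quotient $(f(z)-f(w))/(z-w)$ is an average of $f'$, so it is nonzero. Thus $f$ is univalent and omits $\partial\Omega$, whence $f(\mathbb H)\subset\Omega$.

Composing $f$ with a Riemann map of $\Omega$ onto the disc gives a univalent inner function. By Frostman's theorem, a Möbius image of it is a Blaschke product. This product has degree one, so it is onto. ∎

*Proof of Theorem 3.* The identity $\frac{2z}{t^2-z^2}=\frac1{t-z}-\frac1{t+z}$ shows that $\operatorname{Im}(zm)>0$ in $\mathbb H$. In particular $m$ omits $(-\infty,0]$. With logarithms that are real on $i\mathbb R_+$, define
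$$
\Phi(z)=i\Big(d\log(-iz)+p\log\varphi(z)-\log m(z)+\log\frac{\pi}{2\lambda}\Big).
$$
Then $\Phi(-\bar z)=-\overline{\Phi(z)}$, and (2) gives
$$
\Phi'(z)=\frac{id}{z\,m(z)},\qquad \operatorname{Re}\Phi'>0.\tag{5}
$$

Put $\tau_0=0$ and let $n\ge0$. The density of $\mu$ is real-analytic on $(\tau_n,\tau_{n+1})$. So $m$ continues from $\mathbb H$ across this interval, and there
$$
\operatorname{Im}m(t)=\frac\pi{2\lambda}\,t^d|\varphi(t)|^p>0,\qquad \arg\varphi(t)=-n\pi .
$$
With $\alpha=\arg m-\pi/2$ we obtain
$$
\Phi(t)=\xi+n\pi p+\alpha+i\log\cos\alpha,\qquad
(\tan\alpha)'=\frac{2\lambda d}{\pi\,t^{d+1}|\varphi(t)|^p}.\tag{6}
$$
The second formula follows from (2), since $\tan\alpha=-\operatorname{Re}m/\operatorname{Im}m$. Its right side is nonintegrable at both ends of the interval, because $p\ge1$. Hence $\alpha$ runs through $(-\pi/2,\pi/2)$, and $\Phi$ traces the whole boundary of the tooth $K+\xi+n\pi p$.

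By symmetry and Lemma 5, $\Phi$ maps $\mathbb H$ conformally onto $\Omega_d$. Formula (4) and the bounds $cy^{-2}\le m(iy)\le1$ for $y\ge1$ give $\Phi(iy)\sim iy$. As $y\to0$, both $\varphi(iy)$ and $m(iy)$ tend to 1. This gives the formula for $\lambda$ and shows that $\Phi(i\mathbb R_+)=i\mathbb R$. Two maps with the stated properties differ by a dilation, which the normalization forces to be the identity. ∎

By (5), $\Phi$ maps the open first quadrant onto $\Omega_d\cap\{\operatorname{Re}w>0\}$.

## 3. Comparison with a periodic row of teeth

Let $\gamma(\theta)=\cos^p(\theta/p)$ on $\mathbb H$, with the branch positive on $i\mathbb R_+$. With $\omega=e^{2i\theta/p}$ we have $\gamma=2^{-p}e^{-i\theta}(1+\omega)^p$. Put
$$
M(\theta)=\int_0^\infty\frac{\gamma(\theta)}{\gamma(\theta+iu)}\,\mathrm du
=\int_0^\infty e^{-u}\Big(\frac{1+\omega}{1+\omega e^{-2u/p}}\Big)^p\mathrm du .
$$
This function is holomorphic, $\pi p$-periodic and bounded by $2^p$. It is positive on $i\mathbb R_+$ and tends to 1 as $\operatorname{Im}\theta\to\infty$.

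Since $(M/\gamma)'=i/\gamma$, on $(-\pi p/2,\pi p/2)$ we have
$$
M(\theta)=\gamma(\theta)\Big(\beta+i\int_0^\theta\frac{\mathrm ds}{\gamma(s)}\Big),\qquad
\beta=\int_0^\infty\frac{\mathrm du}{\cosh^p(u/p)}=2^{p-1}A_p .
$$
Thus $\operatorname{Re}M>0$ almost everywhere on $\mathbb R$, and hence in $\mathbb H$.

Let $F=i\log(\beta\gamma/M)$, with $F(0)=0$. Then
$$
F'=1/M,\qquad F(\theta+\pi p)=F(\theta)+\pi p,\qquad F(\theta)=\theta+O(1)\quad(\operatorname{Im}\theta\ge1).
$$
On $(-\pi p/2,\pi p/2)$, with $\alpha=\arg M$,
$$
F=\alpha+i\log\cos\alpha,\qquad(\tan\alpha)'=\frac1{\beta\gamma}.\tag{7}
$$
Again $\alpha$ runs through $(-\pi/2,\pi/2)$. By Lemma 5, $F$ maps $\mathbb H$ conformally onto $\mathbb C\setminus\bigcup_{n\in\mathbb Z}(K+n\pi p)$. Also $\operatorname{Re}F$ increases along horizontal lines and vanishes on $i\mathbb R_+$.

Let $H=\{\operatorname{Re}\theta>-1\}$. For $|\operatorname{Re}\theta|\le1$ we have $|\arg\gamma|\le1$. Hence $\operatorname{Re}F>-1-\pi/2>-\xi$ on $H\cap\mathbb H$, and
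$$
T(\theta)=\Phi^{-1}\big(\xi+F(\theta)\big)
$$
maps $H\cap\mathbb H$ univalently into the first quadrant.

**Lemma 6.** *The function $T$ extends to a univalent map of $H$ into the right half-plane. It is real and increasing on $(-1,\infty)$, and $T(0)<\tau_1$. As $\theta\to\infty$ in $H$, we have $T(\theta)/\theta\to1$ and $T'(\theta)\to1$. For real $\theta>-1$,*
$$
T^{d+1}|\varphi(T)|^p=\frac{2\lambda d\beta}{\pi}\,T'(\theta)\,|\cos(\theta/p)|^p.\tag{8}
$$
*Finally,*
$$
E_p(d):=\log\frac{A_p\lambda_p(d)}{\pi(2d/e)^d}
=d\int_0^\infty\Big(\frac1{m(iyd)}-\sqrt{1+y^2}\Big)\frac{\mathrm dy}y .\tag{9}
$$

*Proof.* By (6) and (7), $T$ has positive boundary values on $(-1,\infty)$ away from the points $(n-\frac12)\pi p$, and $T(0)<\tau_1$. Reflect across these intervals. The remaining isolated singularities are removable because $\operatorname{Re}T>0$. The extension is injective off the real axis, hence everywhere by the open mapping theorem. Comparing (6) with (7) gives (8).

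Apply JWC to the restriction of $\Phi^{-1}$ to $\mathbb H\subset\Omega_d$. With reflection, this gives the two limits for $|\arg\theta|\ge\pi/4$. Applying JWC to $T$, as a map between half-planes, extends them to $|\arg\theta|\le\pi/3$.

The mean value of $\log|\cos|$ is $-\log2$. By (8) and $T'\to1$, the averages of $\log(t^{d+1}|\varphi(t)|^p)$ over $[0,x]$ tend to $\log(\lambda dA_p/\pi)$ as $x\to\infty$. Integrating by parts, its Poisson means have the same limit. Thus (4) gives
$$
\log\big(y^{d+1}\varphi(iy)^p\big)=y+\log(\lambda dA_p/\pi)+o(1).
$$
Also $y\,m(iy)\to d$, by (5) and JWC. Therefore
$$
\operatorname{Im}\Phi(iy)=\begin{cases}y+\log(A_p/2)+o(1),&y\to\infty,\\ d\log y+\log\frac\pi{2\lambda}+o(1),&y\to0.\end{cases}
$$
By (5), the right side of (9) is the increment over $(0,\infty)$ of
$$
\operatorname{Im}\Phi(iyd)-d\Big(\sqrt{1+y^2}+\log\frac{y}{1+\sqrt{1+y^2}}\Big).
$$
Inserting the two limits proves (9). ∎

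Put
$$
\varepsilon=\frac2p-1,\qquad R(z)=-1-2\psi'-\frac{2(d+1)}z\,\psi-\psi^2 .
$$
The function $R$ is even and meromorphic, with poles at most at the points $\pm\tau_n$. It tends to 0 as $z\to\infty$ nontangentially in $\mathbb H$.

The derivatives of $e^{i\Phi}$ and $e^{iF}$ are constant multiples of $z^{-d-1}\varphi^{-p}$ and $1/\gamma$ respectively. Hence
$$
2\{e^{i\Phi},z\}=1-\frac{d^2-1}{z^2}+R(z),\qquad 2\{e^{iF},\theta\}=1+\frac{\varepsilon}{\cos^2(\theta/p)} .
$$
Since $e^{i\Phi}\circ T=e^{i\xi}e^{iF}$, the chain rule for Schwarzians gives
$$
R(T(\theta))-Q(\theta)=\frac{\varepsilon}{T'(\theta)^2\cos^2(\theta/p)},\qquad
Q:=\frac{1-2\{T,\theta\}}{T'^2}-1+\frac{d^2-1}{T^2}.\tag{10}
$$
The function $Q$ is holomorphic in $H$. By Lemma 6 and Cauchy's estimates, it tends to 0 as $\theta\to\infty$ in $\operatorname{Re}\theta\ge0$.

**Proposition 7.** *Let*
$$
\mathcal C(z)=\frac\varepsilon\pi\int_{\mathbb R}\frac{T(iu)}{T'(iu)\,\big(T(iu)^2-z^2\big)}\,\frac{\mathrm du}{\cosh^2(u/p)} .
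$$
*Then $R(iy)=\mathcal C(iy)$ for $y>0$, and $Q(\theta)=\mathcal C(T(\theta))$ for $\theta>0$. Moreover $\operatorname{sign}R(iy)=\operatorname{sign}\varepsilon$.*

*Proof.* The function $S=T^2$ is univalent in $H$, and $S(\theta)\sim\theta^2$. The curve $\Gamma=S(i\mathbb R)$ divides the plane into two domains. On its right is $D_+=S(\{\operatorname{Re}\theta>0\})$, which contains every $\tau_n^2$. On its left is a domain $D_-$ containing $(-\infty,0]$.

A large circle about 0 meets $\Gamma$ in exactly two points, whose arguments tend to $\pm\pi$. Thus $R(\sqrt s)$ is holomorphic on $\overline{D_-}$ and tends to zero at infinity there. The same holds for $Q(S^{-1}(s))$ on $\overline{D_+}$.

Apply Cauchy's formula in $D_-$ and $D_+$, truncated by large circles. It follows that
$$
\frac1{2\pi i}\int_\Gamma\frac{R(\sqrt s)-Q(S^{-1}(s))}{s-z^2}\,\mathrm ds
$$
equals $R(z)$ for $z^2\in D_-$, and $Q(S^{-1}(z^2))$ for $z^2\in D_+$. By (10), this integral is $\mathcal C(z)$.

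For $u>0$, the point $w=T(iu)$ lies in the open first quadrant. Since $T'=F'/\Phi'(T)$, formula (5) gives
$$
\frac{T(iu)}{T'(iu)\,(T(iu)^2+y^2)}=\frac{i\,d\,M(iu)}{(w^2+y^2)\,m(w)} .
$$
The denominator on the right has positive imaginary part, because $(w^2+y^2)/(t^2-w^2)$ does for every $t>0$. So the quotient has positive real part. Its values at $u$ and $-u$ are conjugate, which proves the last assertion. ∎

## 4. Monotonicity: proof of Theorem 2(a)

For $p=2$, Proposition 7 gives $R=0$, that is,
$$
\varphi''+\frac{d+1}z\varphi'+\frac14\varphi=0.
$$
Hence $\varphi(z)=\Gamma(d/2+1)(4/z)^{d/2}J_{d/2}(z/2)$. Since $\int_0^\infty J_{d/2}(x)^2\,\mathrm dx/x=1/d$, we get
$$
\lambda_2(d)=4^d\,\Gamma(d/2+1)^2/d
$$
for all real $d\ge1$. Thus (1) becomes
$$
(2/p)^d\mathcal L_p(d)^p=\frac{\lambda_2(d)}{\lambda_p(d)}=A_p\,e^{E_2(d)-E_p(d)}.\tag{11}
$$

Let $p\neq2$, and use a subscript 2 for objects belonging to the exponent 2. The nonnegative function $q(y)=i\psi(iy)$ satisfies
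$$
2q'+\frac{2(d+1)}y\,q+q^2=1+R(iy).\tag{12}
$$
Put $k(y)=y^{d+1}\exp\big(\frac12\int_0^y(q+q_2)\big)$. Then $\big(k(q-q_2)\big)'=\frac12kR(iy)$. So $q-q_2$ has the sign of $\varepsilon$ on $(0,\infty)$.

Solving (2), and using that $m(iy)$ is bounded, we get
$$
m(iy)=d\int_y^\infty\frac{y^d}{s^{d+1}}\exp\Big(-\int_y^sq\Big)\mathrm ds .
$$
Therefore $m(iy)-m_2(iy)$ has the sign of $-\varepsilon$.

By (8), the density of $\mu$ is $O(t^{-2})$ at infinity, so $\int t^\eta\,\mathrm d\mu<\infty$ for $|\eta|<1$. The identity
$$
\log t=\int_0^\infty\Big(\frac{t^2}{t^2+y^2}-\frac1{1+y^2}\Big)\frac{\mathrm dy}y
$$
shows that
$$
s(d):=\int\log t\,\mathrm d(\mu-\mu_2)=\int_0^\infty\big(m(iy)-m_2(iy)\big)\frac{\mathrm dy}y
$$
has the sign of $-\varepsilon$.

Now use the minimizer for $d$ as a test function for $d+\eta$. This gives
$$
\lambda_p(d+\eta)\le\lambda_p(d)\int t^\eta\,\mathrm d\mu .
$$
So $\lambda_p$ is upper semicontinuous, and hence continuous by Lemma 4. For the smooth function $\lambda_2$, the same inequality forces $(\log\lambda_2)'=\int\log t\,\mathrm d\mu_2$ when $d>1$. Therefore $f=\log(\lambda_p/\lambda_2)$ satisfies, for $d>1$ and both signs of $\eta$,
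$$
f(d+\eta)\le f(d)+\eta\,s(d)+o(\eta).
$$

Let $1<a<b$. If $p<2$, then $s<0$, so the minimum of $f$ on $[a,b]$ is attained only at $b$. If $p>2$, it is attained only at $a$. By continuity, $f$ is strictly monotone on $[1,\infty)$, and (11) finishes the proof. ∎

## 5. The limit near the first tooth

From now on $d$ is large. Implied constants depend only on $p$ and, later, on the order of expansion. Put
$$
\delta=d^{-2/3},\qquad X_d=d^{-1/3}(T-d),\qquad\text{so that }T=d\,(1+\delta X_d).
$$
Call a function of $u\in\mathbb R$ *tame* if its modulus is at most $C(1+|u|)^C$, uniformly in $d$.

**Lemma 8.** *One has $X_d(0)=O(1)$ and $X_d'(0)\asymp1$. The functions $X_d(iu)$, $X_d'(iu)^{\pm1}$ and $d/\operatorname{Re}T(iu)$ are tame.*

*Proof.* Let $a=T'(0)$. The hyperbolic distance in $H$ from $0$ to $iu$ is $O(\log(2+|u|))$. By the distortion theorem and Harnack's inequality, the functions
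$$
\frac{T(iu)-T(0)}a,\qquad\Big(\frac{T'(iu)}a\Big)^{\pm1},\qquad\frac{T(0)}{\operatorname{Re}T(iu)}
$$
are tame. It remains to show that $a\asymp d^{1/3}$ and $T(0)=d+O(d^{1/3})$.

The Schwarz–Christoffel map
$$
\Phi_0(z)=\frac{\pi d}2+\int_d^z\frac{\sqrt{s^2-d^2}}s\,\mathrm ds
$$
takes $\mathbb H$ onto $\mathbb H\cup\{|\operatorname{Re}w|<\pi d/2\}$, which is contained in $\Omega_d$. It satisfies $\Phi_0(iy)\sim iy$. By JWC,
$$
\operatorname{Im}\Phi^{-1}(\Phi_0(z))\ge\operatorname{Im}z.
$$
Take $z=d+2e^{i\pi/6}d^{1/3}$. Then $\Phi_0(z)-\xi$ tends to $\frac83e^{i\pi/4}-\frac\pi2$, which lies in the open first quadrant. So $\Phi^{-1}(\Phi_0(z))=T(\theta_d)$, where $\theta_d$ converges to a point of $H$. Hence
$$
d^{1/3}\le\operatorname{Im}T(\theta_d)\le|T(\theta_d)-T(0)|\le Ca .
$$

Next let $\theta\in\{1,2\}$. Univalence gives $T'(\theta)\asymp a$ and $\{T,\theta\}=O(1)$. The one-quarter theorem gives $|T(iu)-T(\theta)|\ge ca$. Also $|T(iu)+T(\theta)|\ge|T(iu)|$. Thus $\mathcal C(T(\theta))=O(a^{-2})$, and Proposition 7 yields
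$$
1-\frac{d^2-1}{T(\theta)^2}=O(a^{-2}),\qquad\text{so}\qquad T(\theta)=\sqrt{d^2-1}+O(d/a^2).
$$
Since $T(2)-T(1)\asymp a$, we obtain $a^3=O(d)$. Finally, $T(0)=T(1)+O(a)=d+O(d^{1/3})$. ∎

**Lemma 9.** *There is a conformal map $g$ of $\Omega_\infty$ onto $\mathbb H$ such that $X=g\circ F$ extends univalently from $H\cap\mathbb H$ to $H$ and has the following properties.*

(i) *For each large $d$ there is a function $B=B_d$, univalent in the right half-plane and real and increasing on $(0,\infty)$, such that*
$$
B(T/d)=\delta X,\qquad B(1)=O(\delta),\qquad B'(1)\asymp1 .
$$

(ii) *The functions $X(iu)$ and $X'(iu)^{\pm1}$ are tame. With the complex measure*
$$
\mathrm d\nu(u)=\frac{\varepsilon}{2\pi}\,\frac{\mathrm du}{X'(iu)\cosh^2(u/p)},
$$
*one has, for $\theta>0$,*
$$
\frac{1-2\{X,\theta\}}{X'(\theta)^2}=2X(\theta)+\int\frac{\mathrm d\nu(u)}{X(iu)-X(\theta)} .\tag{13}
$$

(iii) *The number $\kappa_0:=\nu(\mathbb R)$ is real and has the sign of $\varepsilon$.*

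(iv) *As $\theta\to+\infty$, $X(\theta)\sim\frac12(3\theta)^{2/3}$.*

*Proof.* Start with any conformal map $g$ of $\Omega_\infty$ onto $\mathbb H$. Put $\zeta=g\circ(\Phi-\xi)$ on the first quadrant. The boundary curves of the teeth are analytic, so $\zeta$ reflects across the intervals $(\tau_n,\tau_{n+1})$. A univalent function has no isolated essential singularity. Hence $\zeta$ extends to a univalent meromorphic function on the right half-plane.

This function maps $(0,\infty)$ injectively into the circle $\mathbb R\cup\{\infty\}$, so it has a limit at $+\infty$. The limit equals $\lim g(n\pi p)$, which does not depend on $d$. By univalence it is not a value of $\zeta$. Choose $g$ so that this limit is $\infty$. Then $\zeta$ is holomorphic, and $X=\zeta\circ T$ is univalent on $H$ and independent of $d$.

Put $B(z)=\delta\,\zeta(zd)$. Then $B(T/d)=\delta X$, and
$$
X'=B'(1+\delta X_d)\,X_d' .\tag{14}
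$$
Evaluate these identities at $\theta=0$. Lemma 8 and the distortion theorem then give (i).

Along some sequence $d\to\infty$, the functions $X_d$ and $B_d$ converge locally uniformly to univalent functions $X_*$ and $B_*$. By (14), $X'=B_*'(1)X_*'$. After an increasing real affine change of $g$, which preserves (i), we may assume that $X=X_*$.

Tameness passes to the limit. Divide the identity $Q(\theta)=\mathcal C(T(\theta))$ by $\delta$ and let $d\to\infty$ along this sequence. The bounds used in Lemma 8 justify dominated convergence, and we obtain (13).

For $u>0$, the number $1/T'(iu)=M(iu)\Phi'(T(iu))$ has positive real part. Hence $\operatorname{Re}(1/X'(iu))\ge0$. Since $X'(0)>0$ and $X'(-iu)=\overline{X'(iu)}$, (iii) follows.

For $\theta>0$, the function $X$ is univalent in the disc with centre $\theta$ and radius $\theta$. So $\{X,\theta\}=O(\theta^{-2})$ and $|X(iu)-X(\theta)|\ge\theta X'(\theta)/4$. Thus (13) gives
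$$
(1+o(1))\,X'^{-2}=2X+o(1)\qquad(\theta\to+\infty).
$$
If the increasing function $X$ were bounded, $X'$ would stay above a positive constant, which is absurd. Hence $X\to\infty$ and $\sqrt{2X}\,X'\to1$. Integration gives (iv). ∎

## 6. The complete expansion

### Step 1: expansion of $B$

Put $z_u=T(iu)/d=1+\delta X_d(iu)$, so that $B(z_u)=\delta X(iu)$. By (14), $B'(z_u)$ is tame, and
$$
\mathcal C(zd)=\delta^2\int\frac{2z_uB'(z_u)}{z_u^2-z^2}\,\mathrm d\nu(u).\tag{15}
$$
At $z=T(\theta)/d$, the chain rule applied to $\delta X=B(T/d)$ gives
$$
\frac{1-2\{T,\theta\}}{T'^2}=\delta B'(z)^2\,\frac{1-2\{X,\theta\}}{X'^2}+2\delta^3\{B,z\}.
$$
Insert Proposition 7 on the left and (13) on the right. For real $z>T(0)/d$ we get
$$
2BB'^2=1-\frac{1-\delta^3}{z^2}-2\delta^3\{B,z\}+\delta^2\int G(z,z_u)\,\mathrm d\nu(u),\tag{16}
$$
where
$$
G(z,w)=\frac{2wB'(w)}{w^2-z^2}-\frac{B'(z)^2}{B(w)-B(z)} .
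$$
The poles at $w=z$ cancel, so $G$ is holomorphic for $z,w$ in the right half-plane.

For $|z-1|\le\frac14$ we have $|G(z,w)|\le C(1+|B'(w)|)$. For $|w-1|\ge\frac12$ this follows from Lemma 9(i) and the one-quarter theorem. For the other $w$ it then follows from the maximum principle. Thus $G(z,z_u)$ is tame, uniformly in $z$, and (16) holds on $|z-1|<\frac14$ by analytic continuation.

Say that a family of holomorphic functions *has order $n$* at a point if, on a fixed neighbourhood, it equals $\sum_{j<n}\delta^jf_j+O(\delta^n)$ with holomorphic $f_j$ independent of $d$. On smaller neighbourhoods, this property is preserved by sums, products, derivatives and compositions. It is also preserved by reciprocals, roots and local inverses when the leading term is nondegenerate. We use two implications.

*(A) If $f=2BB'^2$ has order $n\ge1$ at $1$, with leading term $1-z^{-2}$, then $B$ has order $n$ at $1$.*

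Indeed, $f$ has a unique simple zero $z_*$ near 1. It is real, and $B(z_*)=0$. Both $z_*$ and $\tilde f(z)=f(z)/(z-z_*)$ have order $n$. Integrating $\sqrt{2B}\,B'=\sqrt f$ for real $z>z_*$ gives
$$
B(z)=\frac{z-z_*}2\Big(3\int_0^1\sqrt{s\,\tilde f\big(z_*+s(z-z_*)\big)}\,\mathrm ds\Big)^{2/3}.
$$
This identity continues analytically to a neighbourhood of 1 and proves (A). The leading term $B_0$ satisfies $B_0(1)=0$ and $B_0'(1)=1$.

*(B) If $B$ has order $n\ge1$ at $1$, with leading term $B_0$, then the right side of (16) has order $n+2$.*

The Schwarzian of $B$ has order $n$. So does $G$ at $(1,1)$: expand it on a small torus $|z-1|=r$, $|w-1|=2r$, and apply Cauchy's formula. Hence $G(z,B^{-1}(x))$ has order $n$ at $(1,0)$.

For $|u|\le\log^2d$, substitute $x=\delta X(iu)=o(1)$ and use Taylor's formula. This expands $G(z,z_u)$ in powers of $\delta$. The coefficients are polynomials in $X(iu)$, and the remainder is $\delta^n$ times a tame function. The density of $\nu$ decays exponentially, so the range $|u|>\log^2d$ contributes less than any power of $\delta$ to the integral of a tame function. Integration proves (B).

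Equation (16) gives $2BB'^2=1-z^{-2}+O(\delta^2)$ to start with. Alternating (A) and (B), we find that $B$ has every order at 1.

### Step 2: expansion of $R$

For $y>0$ put
$$
\rho=\frac1{1+y^2},\qquad \sigma=\frac{y^2}{1+y^2}=1-\rho .
$$
Since $|z_u^2+y^2|\ge(\operatorname{Re}z_u)^2$, Lemma 8 shows that
$$
\frac{1+y^2}{z_u^2+y^2}=1+\frac{1-z_u^2}{z_u^2+y^2}=\frac1{1+\rho(z_u^2-1)}
$$
is tame, uniformly in $y$. Expand (15) at $z=iy$ exactly as in (B). By Proposition 7, for every $n$ and uniformly in $y>0$,
$$
R(iyd)=\rho\Big(\sum_{j=2}^{n-1}\delta^jR_j(\sigma)+O(\delta^n)\Big).\tag{17}
$$
The $R_j$ are polynomials, and $R_2=2\nu(\mathbb R)=2\kappa_0$.

### Step 3: expansion of $m$

Write $\partial=y\,\frac{\mathrm d}{\mathrm dy}$, $m=m(iyd)$ and $L=\log m$. Put $U=d+yd\,q(yd)$. Equations (2) and (12) become
$$
U=de^{-L}+\partial L,\qquad 2\partial U+U^2=d^2\big(1+y^2+y^2R(iyd)\big).
$$
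Eliminating $U$ gives
$$
m^{-2}=1+y^2+y^2R(iyd)-\delta^3\big(2\partial^2L+(\partial L)^2\big).\tag{18}
$$

We have $m=\int a\,\mathrm d\mu$, where $a=t^2/(t^2+y^2d^2)$ satisfies $\partial a=-2a(1-a)$. For $k\ge1$, Jensen's inequality gives
$$
|\partial^km|\le C_k\int a(1-a)\,\mathrm d\mu\le C_k\,m(1-m).
$$
Consequently $\partial^kL=O(1-m)$.

Since $1-m\le m^{-2}-1$, equations (17) and (18) imply $m^{-2}-1\le2y^2$ for large $d$. Hence $1-m\le\min(1,2y^2)\le3\sigma$.

Define $W$ by $m^{-1}=\sqrt{1+y^2}\,e^W$. Then $\partial L=-\sigma-\partial W$ and $\partial\sigma=2\sigma\rho$. So
$$
\partial^kW=O(\sigma)\qquad(k\ge1),\tag{19}
$$
and (18) takes the form
$$
e^{2W}=1+\sigma R(iyd)-\delta^3\rho\big(2\partial^2L+(\partial L)^2\big).\tag{20}
$$

We claim that there are polynomials $W_j$ such that, for every $n\ge2$,
$$
W=\sigma\rho\Big(\sum_{j=2}^{n-1}\delta^jW_j(\sigma)+O(\delta^n)\Big)\tag{21}
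$$
uniformly in $y>0$. For $n=2$ this follows from (17), (19) and (20).

Suppose that (21) holds for $n$, and let $r$ be the total remainder. Then $r=O(\delta^n\sigma)$, and $\partial^{n+1}r=O(\sigma)$ by (19). On an interval of length $\delta$ in the variable $\log y$, the function $\sigma$ varies by a bounded factor. The standard interpolation inequality for sup norms on that interval gives, for $j=1,2$,
$$
\|\partial^jr\|\le C\big(\delta^{-j}\|r\|+\delta^{n+1-j}\|\partial^{n+1}r\|\big)=O(\delta^{n-2}\sigma).
$$
The derivatives in (20) are multiplied by $\delta^3$. Therefore
$$
e^{2W}=1+\sigma\rho\big(\delta^2P(\delta,\sigma)+O(\delta^{n+1})\big)
$$
for a polynomial $P$ with $P(0,\sigma)=2\kappa_0$. Taking logarithms proves (21) for $n+1$, and shows that $W_2=\kappa_0$.

### Proof of Theorem 2(b)

By (9),
$$
E_p(d)=d\int_0^\infty\sqrt{1+y^2}\,(e^W-1)\,\frac{\mathrm dy}y .
$$
Also
$$
\int_0^\infty\sqrt{1+y^2}\,\sigma\rho\,\frac{\mathrm dy}y=\int_0^\infty\frac{y\,\mathrm dy}{(1+y^2)^{3/2}}=1 .
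$$
So the expansion of $e^W-1$ obtained from (21) can be integrated term by term, including its remainder. This gives
$$
E_p(d)=\sum_{j=2}^{n-1}e_j(p)\,d^{1-2j/3}+O(d^{1-2n/3}),\qquad e_2(p)=\kappa_0 .
$$
The same holds for the exponent 2, with $e_2(2)=0$. Now use (11) and put $\kappa_j=e_{j+2}(p)-e_{j+2}(2)$. The sign of $\kappa_0$ is given by Lemma 9(iii). ∎

### Proof of Theorem 1

Take $p=1$ in Theorem 2. The sequence $2^d\mathcal L^*(d)$ is strictly increasing and equals
$$
\frac\pi2\exp\big(-\kappa_0d^{-1/3}+O(d^{-1})\big).
$$
This gives the sharp bounds, and the three-term formula with $c_*=\pi\kappa_0/2>0$.

Lemma 9(iv) gives $g(n\pi)=X(n\pi)\sim\frac12(3n\pi)^{2/3}$. Two conformal maps with this normalization differ by an automorphism of $\mathbb H$ that fixes $\infty$ and has slope 1, that is, by a real translation.

Finally, $\varepsilon=1$ and $\beta=\pi/2$. For $u>0$ write $F(iu)=iy$. Then
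$$
\mathrm du=M(iu)\,\mathrm dy,\qquad X'(iu)=\frac{g'(iy)}{M(iu)},\qquad \frac{M(iu)}{\cosh u}=\frac\pi2e^{-y}.
$$
Hence
$$
\kappa_0=\frac1\pi\int_0^\infty\operatorname{Re}\frac1{X'(iu)}\,\frac{\mathrm du}{\cosh^2u}
=\frac\pi4\int_0^\infty e^{-2y}\operatorname{Re}\frac1{g'(iy)}\,\mathrm dy,
$$
which is the stated formula for $c_*$. ∎
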